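\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\Z{{\mathbb Z}}
\def\CP{{\mathbb C}{\mathbb P}}
\def\cO{{\mathcal O}}
\def\dsm{d_{\mathrm{sm}}}

\title{Exact solution of the smooth $A_n$-realization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the smooth cobordism distance between the torus links $T(d,d)$ and $T(2,N)$ exactly. This solves the smooth $A_n$-realization problem: for $d\geq5$, the type $A_n$ is smoothly realizable in degree $d$ if and only if $n\leq\lceil\frac34(d-1)^2\rceil$. The same braid computation gives the distance between $T(d,d+1)$ and the two-stranded torus knots.
\end{abstract}

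\maketitle

\section{Introduction}

Let $d(n)$ be the least degree of a complex plane curve with a singular point of type $A_n$. The growth of $d(n)$ is not understood. Asymptotically, the ratio $n/d(n)^2$ lies between $\frac7{12}$ \cite{Or} and $\frac34$ \cite{GN}.

A curve of degree $d$ with an $A_n$-singularity gives rise to a cobordism of Euler characteristic $n-(d-1)^2$ between the torus links $T(2,n+1)$ and $T(d,d)$. Baader and Feller \cite[Appendix~A]{BF} define $\dsm(n)$ as the least $d$ for which a connected smooth cobordism with these properties exists. The \emph{smooth $A_n$-realization problem} is to determine $\dsm(n)$. The known asymptotic bounds for $n/\dsm(n)^2$ are $\frac23$ from below, by constructions of Orevkov and Feller \cite{Or,Fe}, and $\frac34$ from above.

All cobordisms in this note are smooth oriented surfaces in $S^3\times[0,1]$. Write $\chi(d,N)$ for the largest Euler characteristic of a connected cobordism between $T(d,d)$ and $T(2,N)$. The main theorem of \cite{BF} says that $\chi(d,\lfloor\frac34d^2\rfloor)/d^2$ tends to $-\frac14$, and \cite[Theorem~2]{BF} determines $\chi(d,N)$ up to an error of $3d$. Because of this error term, those results do not improve the bounds on $\dsm(n)$. We remove the error term. Throughout, we set
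\[
n_d=\left\lceil\tfrac34(d-1)^2\right\rceil,\qquad
e_d=\left\lfloor\tfrac14(d-1)^2\right\rfloor,\qquad\text{so that}\quad n_d+e_d=(d-1)^2 .
\]

\begin{theorem}\label{thm:main}
For all integers $d\geq1$ and $N\geq0$,
\[
\chi(d,N)=-e_d-\left|N-1-n_d\right|,
\]
except for $(d,N)=(2,2),(3,4),(4,8)$, where $\chi(d,N)$ is smaller by $2$.
\end{theorem}

The three exceptions arise only because we insist on connected cobordisms. For $N<0<d$, the value of $\chi(d,N)$ follows from the local Thom conjecture, as recorded in \cite{BF}, and the case $d<0$ follows by taking mirror images. So $\chi(d,N)$ is now known in all cases. For instance, $\chi(d,\lfloor\frac34d^2\rfloor)=2-d-\lfloor d^2/4\rfloor$ for $d\geq2$.

\begin{corollary}\label{cor:dsm}
For all positive integers $n\neq1,3,7$,
\[
\dsm(n)=\min\{d\geq1\mid n\leq n_d\}=\left\lfloor\sqrt{\tfrac43(n-1)}\right\rfloor+2 .
\]
For $n=1,3,7$, the value is larger by one. In particular, $\lim_{n\to\infty}n/\dsm(n)^2=\frac34$.
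\end{corollary}

Baader and Feller asked whether $\liminf n/\dsm(n)^2<\frac34$, and expected that it is not \cite[Appendix~A]{BF}. Corollary~\ref{cor:dsm} confirms their expectation.

Our cobordisms come from the following statement about the full twist $\Delta^2$ in the braid group $B_d$.

\begin{theorem}\label{thm:qp}
Let $d\geq2$ and $k\in\Z$. The braid $\sigma_1^{-k}\Delta^2\in B_d$ is quasipositive if and only if $k\leq n_d+1$.
\end{theorem}

Whereas \cite{BF} starts from algebraic curves of Hirano \cite{Hi}, our construction is a short computation in $B_d$. Its closest precursor is the work of Baader, Feller, Lewark and Zentner on braids with four and six strands \cite[Sections~3 and~4]{BFLZ}. They write the third power of $\delta=\sigma_1\cdots\sigma_{d-1}$ with few even generators, iterate, delete the even generators, and keep a factor $\delta^2$ to gather the odd ones into one twist region. We follow the same scheme. The new step is Lemma~\ref{lem:key}, which makes it work for every number of strands, even or odd. The matching obstruction is a direct application of an inequality of Zemke \cite{Ze}.

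The computation also applies to torus knots. Let $g_4$ denote the smooth $4$-genus, $\tau$ the invariant of Ozsv\'ath and Szab\'o \cite{OS}, and $\upsilon=\Upsilon(1)$ that of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}. For knots $K$ and $J$, the minimal genus of a cobordism between them is $g_4(K\#-J)$. It is bounded below by
\[
\lambda(K,J)=\max\{|\tau(K)-\tau(J)|,\,|\upsilon(K)-\upsilon(J)|\}.
\]

\begin{theorem}\label{thm:knots}
Let $K=T(p,q)$ with $p\geq2$ and $q\geq3$ coprime, and let $J=T(2,2j+1)$ with $j\geq0$. If $p$ is even and $q\equiv\pm1\pmod p$, then
\[
g_4(K\#-J)=\lambda(K,J).
\]
In particular, this holds for all the knots $K=T(d,d+1)$. In general, the difference between the two sides is at most $p/4$ if $p$ is even, and at most $(p+q-1)/4$ if $p$ and $q$ are odd.
\end{theorem}

The equality was known for $K$ of braid index at most $4$ \cite[Corollary~3]{Fe} and of braid index $6$ \cite{BFLZ}. It yields a sharp form, for each $d$, of the asymptotic restriction on concordance invariants found in \cite[Corollary~3]{BF}.

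\begin{corollary}\label{cor:lip}
Let $I$ be a real-valued knot invariant with $|I(K)-I(J)|\leq g_4(K\#-J)$ for all knots $K,J$, and with $I(T(2,2j+1))=j$ for all $j\geq0$. Then
\[
I(T(d,d+1))\geq\left\lfloor\tfrac{d^2}4\right\rfloor\quad\text{for all }d\geq1,
\]
with equality for $I=-\upsilon$.
\end{corollary}

Section~\ref{sec:braids} contains the braid computation. Theorems~\ref{thm:main} and~\ref{thm:qp} and Corollary~\ref{cor:dsm} are proved in Section~\ref{sec:distance}, and the results on knots in Section~\ref{sec:knots}. The algebraic $A_n$-realization problem remains open; we comment on it in Appendix~\ref{sec:context}.

\section{Odd generators and long twist regions}\label{sec:braids}

A braid is \emph{quasipositive} if it is a (possibly empty) product of conjugates of the standard generators $\sigma_i$ \cite{Ru}. For $\alpha,\beta\in B_d$, we write $\alpha\geq\beta$ if $\beta^{-1}\alpha$ is quasipositive. Quasipositive braids form a monoid that is invariant under conjugation. Hence the relation $\geq$ is transitive and is preserved by left and right multiplication. In particular, $\alpha\sigma_i\beta\geq\alpha\beta$. We write $|\beta|\in\Z$ for the exponent sum of $\beta$.

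Let $\delta=\delta_d=\sigma_1\cdots\sigma_{d-1}$. The closure of $\delta^q$ is $T(d,q)$, and $\delta^d=\Delta^2$ is central. We have
\begin{equation}\label{eq:shift}
\delta\sigma_i\delta^{-1}=\sigma_{i+1}\quad(1\leq i\leq d-2),\qquad\qquad
\delta^2\sigma_{d-1}\delta^{-2}=\sigma_1,
\end{equation}
where the second relation follows from the first since $\delta^d$ is central. All our constructions rest on the following statement.

\begin{proposition}\label{prop:braid}
Let $d\geq2$ and $q\geq3$. Then $\delta^q$ has a conjugate $\beta\in B_d$ with $\beta\geq\sigma_1^k$, where
\[
k=(d-1)(q-1)+1-\left\lfloor\tfrac{d-1}2\right\rfloor\left\lfloor\tfrac q2\right\rfloor .
\]
\end{proposition}

The first lemma is a braid version of the symmetry $T(r,2)=T(2,r)$.

\begin{lemma}\label{lem:square}
Let $r\geq2$ and $j\in\Z$. In $B_r$ we have $\delta_r^2\sigma_{r-1}^j\geq\sigma_{r-1}^{r+j}$. If $r\geq3$, we also have $\delta_r^2\sigma_{r-1}^j\geq\sigma_{r-2}^{r+j}$.
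\end{lemma}

\begin{proof}
We use induction on $r$. For $r=2$, the two sides are equal. Let $r\geq3$. With the convention $\delta_1=1$, the braid relations give
\[
\delta_r^2=\delta_{r-1}\delta_{r-2}\,\sigma_{r-1}\sigma_{r-2}\sigma_{r-1}
=\delta_{r-1}^2\,\sigma_{r-1}\sigma_{r-2}
\]
and $\sigma_{r-1}\sigma_{r-2}\sigma_{r-1}^j=\sigma_{r-2}^j\sigma_{r-1}\sigma_{r-2}$. Therefore
\[
\delta_r^2\sigma_{r-1}^j=\delta_{r-1}^2\sigma_{r-2}^j\sigma_{r-1}\sigma_{r-2}
\geq\delta_{r-1}^2\sigma_{r-2}^{j+1}\geq\sigma_{r-2}^{r+j},
\]
where the last step is the induction hypothesis. This is the second inequality. Setting $j=0$ and conjugating by $\delta_r$ gives $\delta_r^2\geq\sigma_{r-1}^r$. Multiplying by $\sigma_{r-1}^j$ gives the first inequality.
\end{proof}

For the rest of this section, let $d\geq3$ and $m=\lfloor d/2\rfloor$. Let $\cO\subset B_d$ be the abelian subgroup generated by the odd generators $\sigma_1,\sigma_3,\dots,\sigma_{2m-1}$. We set
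\[
u=\sigma_3\sigma_5\cdots\sigma_{2m-1},\qquad v=\sigma_1\sigma_3\cdots\sigma_{2m-3},
\]
both products being empty if $m=1$. By \eqref{eq:shift}, $\delta^2v=u\delta^2$.

\begin{lemma}\label{lem:key}
For every $a\in\cO$ there is a $b\in\cO$ with $|b|=|a|+d$ and
\[
\delta\,a\,\delta^2\geq u\,\delta\,b .
\]
\end{lemma}

\begin{proof}
We will apply Lemma~\ref{lem:square} to a braid group on $r=d-m+1$ strands. Define $s_1,\dots,s_{r-1}\in B_d$ by
\[
s_i=\sigma_{2i-1}\sigma_{2i}\sigma_{2i-1}^{-1}\quad(1\leq i\leq m-1),\qquad s_m=\sigma_{2m-1},
\]
and, if $d$ is odd, $s_{m+1}=\sigma_{2m}$. For both parities of $d$, we have $s_{r-1}=\sigma_{d-1}$ and $m\in\{r-2,r-1\}$.

The $s_i$ satisfy the braid relations. Indeed, if $i'\geq i+2$, then $s_i$ and $s_{i'}$ are words in mutually commuting sets of generators. For $i\leq m-2$, the pair $(s_i,s_{i+1})$ is the conjugate of $(\sigma_{2i},\sigma_{2i+1})$ by $\sigma_{2i-1}\sigma_{2i+2}^{-1}$, because $\sigma_{2i+2}^{-1}\sigma_{2i+1}\sigma_{2i+2}=s_{i+1}$. The pair $(s_{m-1},s_m)$ is the conjugate of $(\sigma_{2m-2},\sigma_{2m-1})$ by $\sigma_{2m-3}$. Finally, $s_m$ and $s_{m+1}$ are adjacent standard generators.

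So $\sigma_i\mapsto s_i$ defines a homomorphism $B_r\to B_d$. It preserves $\geq$, since each $s_i$ is conjugate to a generator. Writing $\varepsilon=s_1\cdots s_{r-1}$, we obtain from Lemma~\ref{lem:square} that
\begin{equation}\label{eq:eps}
\varepsilon^2\sigma_{d-1}^j\geq\sigma_{2m-1}^{r+j}\qquad\text{for all }j\in\Z .
\end{equation}

For $i\leq m-1$, we have $\sigma_{2i-1}\sigma_{2i}=s_i\sigma_{2i-1}$, and $\sigma_{2i-1}$ commutes with all $s_{i'}$ with $i'>i$. Hence $\delta=\varepsilon v$, and
\begin{equation}\label{eq:cube}
\delta^3=(\delta^2v)\,v^{-1}\delta=u\,\delta\,(\delta v^{-1})\,\delta=u\,\delta\,\varepsilon^2v .
\end{equation}

Now write $a=\sigma_1^ja'$, where $a'$ is a product of powers of $\sigma_3,\dots,\sigma_{2m-1}$. By \eqref{eq:shift}, $a\delta^2=\delta^2\sigma_{d-1}^ja''$ for some $a''\in\cO$ with $|a''|=|a|-j$. As $v$ commutes with $\sigma_{d-1}$, we get
\[
\delta a\delta^2=\delta^3\sigma_{d-1}^ja''
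\overset{\eqref{eq:cube}}{=}u\,\delta\,\varepsilon^2\sigma_{d-1}^j\,va''
\overset{\eqref{eq:eps}}{\geq}u\,\delta\,\sigma_{2m-1}^{r+j}\,va''.
\]
The element $b=\sigma_{2m-1}^{r+j}va''$ lies in $\cO$, and $|b|=r+(m-1)+|a|=|a|+d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:braid}]
For $d=2$ we have $\delta^q=\sigma_1^k$, so let $d\geq3$. By Lemma~\ref{lem:key} and induction, for each $h\geq0$ there is an $a_h\in\cO$ with
\[
\delta^{2h+1}\geq u^h\delta a_h\qquad\text{and}\qquad|a_h|=hd .
\]
Let $\ell=d-1-m=\lfloor\frac{d-1}2\rfloor$ be the number of even generators. Deleting them from $\delta$ gives $\delta\geq w$, where $w=\sigma_1\sigma_3\cdots\sigma_{2m-1}$. Write $q=2h+3+t$ with $h\geq0$ and $t\in\{0,1\}$. Then
\[
\delta^{q-2}\geq u^h\delta a_h\delta^t\geq u^hwa_hw^t=:c\in\cO .
\]
We have $m-1+d=2(d-1)-\ell$ and $h+1+t=\lfloor q/2\rfloor$. Hence
\[
|c|=h(m-1+d)+(1+t)m=(q-2)(d-1)-\ell\left\lfloor\tfrac q2\right\rfloor=k-d .
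\]

It remains to simplify the right-hand side of $\delta^q\geq\delta^2c$. For $i<m$, $j\in\Z$ and $c'\in\cO$, the braid $\delta^2\sigma_{2i-1}^jc'=\sigma_{2i+1}^j\delta^2c'$ is conjugate to $\delta^2\sigma_{2i+1}^jc'$. Applying this for $i=1,\dots,m-1$ shows that $\delta^2c$ is conjugate to $\delta^2\sigma_{2m-1}^{k-d}$. After one more conjugation by $\delta$ if $d$ is odd, we arrive at $\delta^2\sigma_{d-1}^{k-d}$. By Lemma~\ref{lem:square}, this braid is $\geq\sigma_{d-1}^k$, which is conjugate to $\sigma_1^k$.
\end{proof}

For example, if $d=q=5$, the proof gives $\delta^3\geq\sigma_3\,\delta\,\sigma_3^4\sigma_1\geq\sigma_1^2\sigma_3^6$. The braid $\delta^2\sigma_1^2\sigma_3^6$ is conjugate to $\delta^2\sigma_4^8\geq\sigma_4^{13}$, and indeed $n_5+1=13$.

In general, $\lfloor\frac{d-1}2\rfloor\lfloor\frac d2\rfloor=e_d$ and $\delta^d$ is central. So the case $q=d$ of Proposition~\ref{prop:braid} reads
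\begin{equation}\label{eq:fulltwist}
\Delta^2\geq\sigma_1^{n_d+1}\quad\text{in }B_d .
\end{equation}
This also holds for $d=2$, where the two sides are equal.

\section{The distance from $T(d,d)$ to two-stranded torus links}\label{sec:distance}

We first turn braid inequalities into cobordisms, keeping track of connectedness.

\begin{lemma}\label{lem:cob}
Let $d\geq2$ and $k,q\geq1$. Suppose that a conjugate $\beta$ of $\delta^q\in B_d$ satisfies $\beta\geq\sigma_1^k$. Then there is a cobordism $F$ between $T(2,k)$ and $T(d,q)$ with
\[
\chi(F)=k-1-(d-1)(q-1),
\]
all of whose components meet $T(d,q)$. If $q=d$, then all components also meet $T(2,k)$, and $F$ is connected when $k>d^2/2$.
\end{lemma}

\begin{proof}
The closure of $\sigma_1^k\in B_d$ is obtained from $T(2,k)$ by $d-2$ births. Multiplying a braid by a conjugate of a generator changes its closure by one oriented saddle. So $q(d-1)-k$ saddles lead from the closure of $\sigma_1^k$ to $T(d,q)$. The resulting surface $F$ has the stated Euler characteristic. It has no local maxima, so every component meets $T(d,q)$.

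Let $q=d$, and suppose that $F=F_1\sqcup F_2$ is a splitting into non-empty unions of components. Then $F_i$ contains $d_i>0$ components of $T(d,d)$, with $d_1+d_2=d$. Since $F_1$ and $F_2$ are disjoint, the linking number of their boundaries is the same at both ends of $S^3\times[0,1]$, namely $d_1d_2>0$. Thus both $F_i$ meet $T(2,k)$. It follows that $k$ is even and $k/2=d_1d_2\leq d^2/4$.
\end{proof}

For the obstruction we quote two results. The first is the local Thom conjecture, proved by Kronheimer and Mrowka \cite[Corollary~1.3]{KM}: a connected smooth oriented surface in $B^4$ with boundary $T(d,d)$ has Euler characteristic at most $1-(d-1)^2$.

The second is the case $t=1$ of Zemke's bound \cite[Theorem~1.1]{Ze} for a single blow-up. If a knot $K$ bounds a connected smooth oriented surface of genus $g$ in $B^4\#\overline{\CP}{}^2$ that represents $d$ times a generator of the second homology, then
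\begin{equation}\label{eq:zemke}
\upsilon(K)\geq\max_{c\text{ odd}}\frac{1-c^2+2cd-2d^2}4-g=-\left\lfloor\frac{d^2}4\right\rfloor-g .
\end{equation}
We also use that $\upsilon(T(2,2j+1))=-j$ for $j\geq0$ \cite[Theorem~1.14]{OSS}, and the elementary identity
\begin{equation}\label{eq:floor}
e_d+\left\lfloor\tfrac{d^2}4\right\rfloor=\tfrac12d(d-1).
\end{equation}

\begin{lemma}\label{lem:lower}
Let $d\geq1$ and $N\geq0$. Every connected cobordism $F$ between $T(d,d)$ and $T(2,N)$ satisfies $-\chi(F)\geq e_d+|N-1-n_d|$.
\end{lemma}

\begin{proof}
The link $T(2,N)$ bounds a surface of Euler characteristic $2-N$ in $B^4$ without closed components. Gluing it to $F$ and applying the local Thom conjecture gives
\[
-\chi(F)\geq(d-1)^2+1-N=e_d-(N-1-n_d).
\]

It remains to show that $-\chi(F)\geq e_d+(N-1-n_d)$. Suppose first that $N$ is odd, and let $g$ be the genus of $F$, so that $-\chi(F)=2g+d-1$. The link $T(d,d)$ is the boundary of the intersection of $B^4$ with $d$ complex lines through the origin. After blowing up the origin, it bounds $d$ disjoint discs in $B^4\#\overline{\CP}{}^2$, each meeting the exceptional sphere once and positively. Together with $F$, these discs form a connected surface of genus $g$ with boundary $T(2,N)$, which represents $d$ times a generator. By \eqref{eq:zemke}, $2g\geq N-1-2\lfloor d^2/4\rfloor$. Using \eqref{eq:floor}, we find
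\[
-\chi(F)\geq N-1+(d-1)-2\left\lfloor\tfrac{d^2}4\right\rfloor=N-1+2e_d-(d-1)^2=e_d+(N-1-n_d).
\]
If $N$ is even, we extend $F$ by one saddle to a connected cobordism ending at $T(2,N+1)$ and apply the odd case. Both sides of the inequality grow by one, so it holds for $F$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:fulltwist} and Lemma~\ref{lem:cob}, there is a cobordism $F_0$ between $T(2,n_d+1)$ and $T(d,d)$ with $\chi(F_0)=-e_d$, all of whose components meet $T(2,n_d+1)$. For $d=1$, take the product annulus.

If $N\neq n_d+1$, then $|N-1-n_d|$ saddles form a connected cobordism between $T(2,N)$ and $T(2,n_d+1)$. Its union with $F_0$ is connected and attains the bound of Lemma~\ref{lem:lower}.

Now let $N=n_d+1$. For $d\geq5$, we have
\[
n_d+1-\tfrac12d^2\geq\tfrac14\left((d-3)^2-2\right)>0 .
\]
So for $d\geq5$, and trivially for $d=1$, the surface $F_0$ is connected and attains the bound. For $d=2,3,4$, we have $N=2,4,8$ and $e_d=d-2$. A connected cobordism then has $d+2$ boundary components, so its Euler characteristic is at most $-d=-e_d-2$. Consequently, $F_0$ has exactly two components, and joining them by a tube attains this value.
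\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dsm}]
By Theorem~\ref{thm:main}, $\chi(d,n+1)\leq n-(d-1)^2$. Equality holds exactly when $n\leq n_d$ and $(d,n)\neq(2,1),(3,3),(4,7)$. Moreover, $n\leq n_d$ is equivalent to $n-1<\frac34(d-1)^2$, that is, to $d>1+\sqrt{4(n-1)/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
For $k\leq n_d+1$, the braid is quasipositive by \eqref{eq:fulltwist}. If it were quasipositive for some larger $k$, then $\Delta^2\geq\sigma_1^{n_d+2}$. Note that
\[
n_d+2-\tfrac12d^2\geq\tfrac14\left((d-3)^2+2\right)>0 .
\]
So Lemma~\ref{lem:cob} would give a connected cobordism of Euler characteristic $1-e_d$ between $T(2,n_d+2)$ and $T(d,d)$. This contradicts Lemma~\ref{lem:lower}.
\end{proof}

\section{Torus knots and concordance invariants}\label{sec:knots}

For a positive torus knot $K$, the invariant $\tau(K)$ equals the genus $g(K)$ \cite{OS}. We have $\upsilon(T(p,p+1))=-\lfloor p^2/4\rfloor$ \cite{OSS}, and Feller and Krcatovich \cite[Proposition~2.2]{FK} proved the recursion
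\[
\upsilon(T(p,q+p))=\upsilon(T(p,q))+\upsilon(T(p,p+1)).
\]

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Write $g=g(K)=\frac12(p-1)(q-1)$, and set
\[
D=g+\upsilon(K),\qquad D'=\left\lfloor\tfrac{p-1}2\right\rfloor\left\lfloor\tfrac q2\right\rfloor .
\]
Proposition~\ref{prop:braid} and Lemma~\ref{lem:cob} give a cobordism of Euler characteristic $-D'$ between $T(2,2g+1-D')$ and $K$. It is connected because $K$ is a knot. Adding $|2j-2g+D'|$ saddles leads to $J$. Hence
\[
\max\{g-j,\;j-g+D\}\leq\lambda(K,J)\leq g_4(K\#-J)\leq\max\{g-j,\;j-g+D'\},
\]
and it suffices to bound $D'-D$ from above.

The Euclidean algorithm cuts a $p\times q$ rectangle into squares. Their side lengths $p_i$ satisfy $\sum p_i^2=pq$ and $\sum p_i=p+q-1$, so $g=\sum\frac12p_i(p_i-1)$. By the recursion, $\upsilon(K)=-\sum\lfloor p_i^2/4\rfloor$. With \eqref{eq:floor}, we obtain
\[
D=\sum_ie_{p_i}\geq\sum_i\tfrac14p_i(p_i-2)=\tfrac14\bigl(pq-2(p+q-1)\bigr).
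\]
If $p$ is even, then $D'=\frac14(p-2)(q-1)$, so $D'-D\leq\frac p4$. If $p$ and $q$ are odd, then $D'=\frac14(p-1)(q-1)$, so $D'-D\leq\frac14(p+q-1)$.

Finally, let $p=2m$. If $q=lp+1$, then
\[
D=le_p=lm(m-1)=D'.
\]
If $q=lp-1$, then
\[
D=(l-1)e_p+e_{p-1}=(m-1)(lm-1)=D'.
\]
For $d\geq2$, the knot $T(d,d+1)$ is of this form, with $p$ the even one of the numbers $d$ and $d+1$. For $d=1$, it is the unknot and the equality is clear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
Let $K=T(d,d+1)$ and $J=T(2,2j+1)$ with $j\geq g(K)$. Since $-\upsilon(K)=\lfloor d^2/4\rfloor\leq g(K)$, Theorem~\ref{thm:knots} gives $g_4(K\#-J)=j-\lfloor d^2/4\rfloor$. Therefore $I(K)\geq I(J)-g_4(K\#-J)=\lfloor d^2/4\rfloor$.
\end{proof}

\appendix

\section{Context: plane curves and remaining questions}\label{sec:context}

Suppose that a reduced algebraic curve of degree $d$ has an $A_n$-singularity. Then $n\leq n_d$. Otherwise $n+1>d^2/2$, so the associated cobordism is connected by the linking argument in Lemma~\ref{lem:cob}, and it violates Lemma~\ref{lem:lower}. We claim little novelty for this bound. For even $d$, it agrees with the signature bound; compare \cite{GN}. For even $n$, Heegaard Floer bounds of this kind appear in \cite{BCG,BHL} and \cite[Theorem~7.4]{BLZ}.

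What is new is that the bound is attained by smooth cobordisms in every degree. Thus no obstruction to such cobordisms can improve it, not even by one. The same applies to obstructions to braid monodromy factorizations. Indeed, \eqref{eq:fulltwist} writes $\Delta^2$ as $\sigma_1^{n_d+1}$ times a product of positive half-twists. Factorizations of this shape are the braid monodromies of symplectic plane curves of degree $d$ with one singular point, of type $A_{n_d}$; see \cite{KK}.

For $d=1,\dots,6$, the numbers $n_d$ are $0,1,3,7,12,19$, and these are also the maximal values for algebraic curves; see \cite{Sc}. Our construction does not produce algebraic curves of degree $d$, so the lower bound $\frac7{12}$ for $n/d(n)^2$ is unchanged. The question from \cite{BF} whether the smooth and algebraic problems have the same answer now takes an explicit form.

\begin{question}
Is there, for every $d$, a reduced algebraic plane curve of degree $d$ with a singular point of type $A_{n_d}$?
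\end{question}

On the knot theoretic side, Theorem~\ref{thm:knots} leaves an error term for general torus knots, which we were not able to remove.

\begin{question}
Does $g_4(K\#-J)=\lambda(K,J)$ hold for every torus knot $K$ and every two-stranded torus knot $J$?
\end{question}

\end{document}
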